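\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\GCL}{G_{\mathrm{CL}}}

\title{The Query Complexity of Robust Interactive Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the interactive learning framework of Emamjomeh-Zadeh and Kempe, an algorithm must identify one of $N$ candidate models. It proposes models and receives corrections, each of which is truthful with probability $p>\frac12$ and adversarial otherwise. The application domain enters through a single parameter $\beta\ge\frac12$: for any weighting of the candidates, there is a proposal such that no correction agrees with more than a $\beta$ fraction of the weight.

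We determine the worst-case query complexity of this problem. For every fixed $p>\beta$, the optimal expected number of queries for error probability $\delta$ is
\[
(1-\delta)\left(\frac{\ln N}{\KL{p}{\beta}}+\frac{\ln(1/\delta+\ln N)}{\KL{p}{1-p}}\right)+O(1),
\]
uniformly in $N$ and $\delta$. For every $p\le\beta$, the number of queries is linear in $N$. For $\beta>\frac12$, this improves both the tolerable noise and the leading constant of the original theorem, and shows that neither can be improved again. For $\beta=\frac12$, which covers all undirected graphs, it determines the lower-order terms left open by subsequent work. The results apply directly to learning rankings, clusterings and classifiers.
\end{abstract}

\section{Introduction}\label{sec:intro}

A system that learns a ranking, a clustering or a classifier from its users often cannot ask them questions. It can display its current guess and observe a complaint, and some complaints will be wrong. Two basic quantities describe such a system: how much wrong feedback it can tolerate, and how many interactions it needs.

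Emamjomeh-Zadeh and Kempe~\cite{EK} gave a common framework for these problems, which extends Angluin's equivalence queries~\cite{Angluin} and builds on binary search in graphs~\cite{EKS}. Models are nodes of a graph, and truthful feedback points along a shortest path to the target. Their algorithm maintains weights on the $N$ candidates and proposes a \emph{$\beta$-median}: a model for which each possible correction is consistent with at most a $\beta$ fraction of the weight. Undirected graphs allow $\beta=\frac12$. Larger values arise in directed graphs, in proper learning, and when medians are computed approximately.

Their main result for noisy feedback~\cite[Theorem 2.4]{EK} is as follows. Suppose that feedback is correct with probability $p$, let $\tau=\beta p+(1-\beta)(1-p)$, and let $h$ be the binary entropy.\footnote{Entropies and divergences are in nats. For numbers $a,b$, we write $\KL{a}{b}=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}$.} If $\ln(1/\tau)>h(p)$, then the target can be found with probability $1-\delta$ using an expected number of queries at most
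\begin{equation}\label{eq:old}
\frac{(1-\delta)\ln N}{\ln(1/\tau)-h(p)}+o(\log N)+O(\log^2(1/\delta)).
\end{equation}

Later work has concentrated on undirected graphs. Dereniowski, Tiegel, Uzna\'nski and Wolleb-Graf~\cite{DTUW} improved the dependence on $\delta$. The best bound known to us is due to Dereniowski, {\L}ukasiewicz and Uzna\'nski~\cite{DLU25}, who use $(\ln N+O(\log\log N)+O(\log(1/\delta)))/(\ln2-h(p))$ queries in expectation. They note that they know of no lower bounds for the lower-order terms in $N$. For the related problem of searching a sorted list with noisy comparisons, Gu and Xu~\cite{GX} determined the complexity up to a factor $1+o(1)$. Approximate medians were studied without noise in~\cite{DMS}, and with noise in~\cite{DLU21}, where $\beta-\frac12$ is a small fraction of $p-\frac12$ and the bounds are up to constant factors. Alon, Moran and Moran~\cite{AMM} recently obtained bounds, tight up to constant factors, for learning a ranking from counterexamples with a bounded number of lies.

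The main contribution of this article is to replace~\eqref{eq:old} by the optimal bound, under the optimal hypothesis. Write $D=\KL{p}{\beta}$ and $C=\KL{p}{1-p}$.

\begin{enumerate}
\item Whenever $p>\beta$, a deterministic algorithm uses at most $(\ln N+4)/D+\ln(1/\delta)/C$ queries in expectation. For $\beta=\frac12$, this removes the $\log\log N$ term of~\cite{DLU25} and gives the optimal coefficient of $\ln(1/\delta)$. For $\beta>\frac12$, the leading term improves as well, since strict concavity of the logarithm gives
\[
D-\bigl(\ln(1/\tau)-h(p)\bigr)=\ln\tau-p\ln\beta-(1-p)\ln(1-\beta)>0.
\]
For instance, with $\beta=\frac23$, the hypothesis of~\eqref{eq:old} requires $p>0.78$. At $p=0.8$, the coefficient of $\ln N$ drops from about $96$ to about $23$.

\item For $p>\beta$, we determine the optimal number of queries of randomized algorithms up to an \emph{additive constant}, for all $N$ and $\delta$. The answer shows that the factor $1-\delta$ in~\eqref{eq:old} necessarily costs a term of order $\log\log N$.

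\item The condition $p>\beta$ cannot be relaxed. For $p\le\beta$, including the boundary case $p=\beta$, the complexity is linear in $N$.
\end{enumerate}

Several ingredients have earlier sources. Our weight update is weighted majority~\cite{LW} with the stakes of a Kelly bettor~\cite{Kelly}, and our verification step is a sequential test in the sense of Wald~\cite{Wald}. Alternating search with verification is the approach of Burnashev~\cite{Burnashev} and Yamamoto and Itoh~\cite{YI} to coding with feedback. Gaining a factor $1-\delta$ by giving up at random is from~\cite{BH,PPV}. A second-order term analogous to ours was achieved for feedback codes by Yavas and Tan~\cite{YT}, with a converse by Yavas~\cite{Yavas}. Those coding results concern a fixed memoryless channel, whereas here the algorithm selects the set of possible answers and an adversary selects their distribution. Finally, our lower bound separates search from verification by grouping candidates, an idea used by Gu and Xu~\cite{GX}. Its main new step is Lemma~\ref{lem:information}, which limits the information in each answer to $D$, up to an excess whose expected total is bounded.

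\section{Learning Framework}\label{sec:framework}

An \emph{instance} consists of a finite directed or undirected graph $G$ with positive edge lengths, and a set $S$ of $N\ge2$ nodes, the \emph{candidates}, each reachable from every node. One candidate $s^*$ is the unknown target. In each round, the algorithm queries a node $s$ and receives as feedback either $s$ itself or an out-neighbor $s'$. Let $R(s,s)=\{s\}\cap S$, and for $s'\ne s$, let
\[
R(s,s')=\{x\in S\mid s'\text{ lies on a shortest path from }s\text{ to }x\}.
\]
Feedback $s'$ is \emph{correct for $x$} if $x\in R(s,s')$.

As in~\cite{EK}, with probability $p$ the feedback must be correct for $s^*$, and otherwise it is arbitrary. All choices are made by an adaptive adversary. Equivalently, in each round, the adversary may use any distribution that puts mass at least $p$ on correct feedback. In some applications, only a subset of the edges can occur as feedback; this does not affect our upper bounds.

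\begin{definition}[Balanced Instances]
A node $s$ is a \emph{$\beta$-median} of a distribution $\mu$ on $S$ if $\mu(R(s,s'))\le\beta$ for all out-neighbors $s'$ of $s$. An instance is \emph{$\beta$-balanced} if every distribution on $S$ has a $\beta$-median.
\end{definition}

\begin{proposition}[{\cite{EKS}; see \cite[Proposition 2.1]{EK}}]\label{prop:median}
If every edge $e$ lies on a cycle at most $c$ times as long as $e$, then the instance is $(1-1/c)$-balanced. Undirected instances are $\frac12$-balanced.
\end{proposition}

An algorithm \emph{has error $\delta$} if it outputs $s^*$ with probability at least $1-\delta$ for every target and adversary. Its \emph{cost} is the expected number of queries for the worst target and adversary. Let $\OPT(N,\delta)$ be the optimal cost of a randomized algorithm with error $\delta$, on the worst $\beta$-balanced instance with $N$ candidates. Throughout, $\frac12\le\beta<1$, $\frac12<p<1$, $0<\delta<1$, and
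\[
\eps=2p-1,\qquad \rho=\frac p{1-p},\qquad D=\KL{p}{\beta},\qquad C=\KL{p}{1-p}=\eps\ln\rho.
\]
In the following two theorems, the constants in $O(\cdot)$ depend only on $p$ and $\beta$.

\begin{theorem}\label{thm:main}
If $p>\beta$, then for all $N\ge2$ and $0<\delta<1$,
\[
\OPT(N,\delta)=(1-\delta)\left(\frac{\ln N}{D}+\frac{\ln(1/\delta+\ln N)}{C}\right)+O(1).
\]
For $\beta=\frac12$, the same formula holds when only undirected, unweighted graphs are allowed.
\end{theorem}

\begin{theorem}\label{thm:linear}
If $p\le\beta$, then for all $N\ge2$ and $0<\delta<1$,
\[
\frac{(1-\delta)^2}{4}N+\frac{\ln(1/\delta)}{C}-O(1)\;\le\;\OPT(N,\delta)\;\le\;O(N)+\frac{\ln(1/\delta)}{C}.
\]
\end{theorem}

We prove the upper bounds in this section and the lower bounds in Section~\ref{sec:lower}.

\subsection{Algorithm and Guarantees}

The subroutine $\Test(x,k)$ checks a single candidate $x$. It starts a counter at $Z=0$ and queries $x$ repeatedly. It adds $1$ to $Z$ if the feedback is $x$, and subtracts $1$ otherwise. It \emph{accepts} when $Z=k$ and \emph{rejects} when $Z=-1$.

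\begin{lemma}\label{lem:test}
Let $k$ be an integer with $\rho^k\ge2$. Conditioned on any previous history, $\Test(x,k)$ has the following properties.
\begin{enumerate}
\item If $x\ne s^*$, it accepts with probability at most $2(1-1/\rho)\rho^{-k}$, and its expected length is at most $\Pr[\text{reject}]/\eps$.
\item If $x=s^*$, it rejects with probability at most $1/\rho$, and its expected length is at most $k\Pr[\text{accept}]/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\ne s^*$, each step is $-1$ with conditional probability at least $p$. Hence $Z_t+\eps t$ and $\rho^{Z_t}$ are supermartingales. Since $Z$ is bounded, the first shows that the expected length is finite and at most $-\E[Z_{\mathrm{end}}]/\eps\le\Pr[\text{reject}]/\eps$. The second shows that the acceptance probability $a$ satisfies $a\rho^k+(1-a)/\rho\le1$. Thus $a\le(1-1/\rho)/(\rho^k-1/\rho)\le2(1-1/\rho)\rho^{-k}$.

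If $x=s^*$, each step is $+1$ with conditional probability at least $p$. Now $\eps t-Z_t$ and $\rho^{-Z_t}$ are supermartingales, and both claims follow in the same way.
\end{proof}

Algorithm~\ref{alg:main} queries medians until some candidate is heavy, and then tests that candidate. The adversary may cause many wrong candidates to become heavy, so the acceptance threshold must grow with the number of failed tests. The key observation is that rejecting a wrong candidate increases the target's weight by more than is needed to pay for the test. The surplus pays for the growth of the threshold.

\begin{algorithm}[ht]
\caption{\sc Learning with Interleaved Tests $(S,\beta,p,\delta)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Let $\mu$ be uniform on $S$, and set $j\leftarrow0$.
\LOOP
\IF{some candidate $x$ has $\mu(x)>\beta$}
\STATE Run $\Test(x,k_j)$, where $k_j=\bigl\lceil\log_\rho\frac{2}{(1-p)\delta}+(1-p)j\bigr\rceil$.
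\STATE If it accepts, \textbf{return} $x$. Otherwise, set $\mu(x)\leftarrow\mu(x)/\rho$ and $j\leftarrow j+1$.
\ELSE
\STATE Query a $\beta$-median $s$ of $\mu$, receiving feedback $s'$.
\STATE Multiply $\mu(x)$ by $\frac p\beta$ for all $x\in R(s,s')$, and by $\frac{1-p}{1-\beta}$ for all other $x$.
\ENDIF
\STATE Normalize $\mu$ to total weight $1$.
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
If $p>\beta$, then on every $\beta$-balanced instance, Algorithm~\ref{alg:main} has error $\delta$ and cost at most
\[
\frac{\ln N+4}{D}+\frac{\ln(1/\delta)}{C}.
\]
\end{theorem}

\begin{corollary}\label{cor:upper}
If $p>\beta$, then $\OPT(N,\delta)\le(1-\delta)\left(\frac{\ln N+12}{D}+\frac{\ln(1/\delta+\ln N)}{C}\right)$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix the target and the adversary. Let $D_0=\KL{p}{\frac12}$. We will use the standard inequalities
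\begin{equation}\label{eq:constants}
D\le D_0\le\eps^2\le C/2.
\end{equation}

Each index $j$ is used for at most one test. By Lemma~\ref{lem:test}, the probability of accepting a wrong candidate is at most
\[
\sum_{j\ge0}2(1-1/\rho)\rho^{-k_j}\le\delta\cdot\frac{(1-p)(1-1/\rho)}{1-\rho^{-(1-p)}}\le\delta,
\]
where the last step uses the concavity of $t\mapsto1-\rho^{-t}$.

Let $X$ be the number of median queries, $W$ the number of rejections of wrong candidates, and $U$ the number of rejections of $s^*$. Lemma~\ref{lem:test} gives $\Pr[U\ge i]\le\rho^{-i}$, so
\[
\E U\le\frac1{\rho-1}=\frac{1-p}{\eps}.
\]
We track $\ln\mu(s^*)$, distinguishing three kinds of updates.
\begin{itemize}
\item In a median query, $\mu(R(s,s'))\le\beta$. This holds also for $s'=s$, because no candidate has weight above $\beta$. Since $\frac p\beta>\frac{1-p}{1-\beta}$, the total weight before normalization is at most $\beta\cdot\frac p\beta+(1-\beta)\cdot\frac{1-p}{1-\beta}=1$. The feedback is correct with probability at least $p$, so $\ln\mu(s^*)$ increases by at least $D$ in conditional expectation.
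\item When a wrong candidate is rejected, the total weight before normalization is at most $1-\frac12(1-1/\rho)=\frac1{2p}$. Thus $\ln\mu(s^*)$ increases by at least $\ln(2p)$.
\item When $s^*$ is rejected, $\ln\mu(s^*)$ decreases by at most $\ln\rho$.
\end{itemize}
Initially $\ln\mu(s^*)=-\ln N$, and it is never positive. Summing over the first $t$ iterations and letting $t\to\infty$ gives
\begin{equation}\label{eq:budget}
D\,\E X+\ln(2p)\,\E W\le\ln N+\ln\rho\cdot\E U\le\ln N+1.
\end{equation}
In particular, the algorithm terminates almost surely.

Only the last test accepts, and its threshold is $k_{W+U}$. By Lemma~\ref{lem:test}, the expected total length of all tests is therefore at most $(\E W+\E k_{W+U})/\eps$. Because $\frac1{1-p}\le2\rho$, we have $k_j\le\log_\rho(4/\delta)+2+(1-p)j$. Together with~\eqref{eq:budget}, the cost is at most
\[
\frac{\ln N+1}{D}+\frac{\ln(4/\delta)}{C}+\frac2\eps+\frac{(1-p)^2}{\eps^2}+\left(\frac{2-p}{\eps}-\frac{\ln(2p)}{D}\right)\E W.
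\]
The coefficient of $\E W$ is not positive. Indeed, $4p(1-p)=1-\eps^2$, so
\[
\eps\ln(2p)=D_0-(1-p)\ln(1-\eps^2)\ge D_0+(1-p)\eps^2\ge(2-p)D.
\]
Finally,~\eqref{eq:constants} gives $\frac{\ln4}{C}+\frac2\eps+\frac{(1-p)^2}{\eps^2}\le(\ln2+2+\frac14)/D<3/D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:upper}]
Let $\eta=1/(1/\delta+\ln N)<\delta$. With probability $\frac{1-\delta}{1-\eta}$, run Algorithm~\ref{alg:main} with error $\eta$. Otherwise, output any candidate without querying. This succeeds with probability at least $1-\delta$, at cost at most
\[
(1-\delta)\left(1+\frac\eta{1-\eta}\right)\left(\frac{\ln N+4}{D}+\frac{\ln(1/\eta)}{C}\right).
\]
Since $\frac\eta{1-\eta}\le\frac1{\ln N}$ and $\frac\eta{1-\eta}\ln\frac1\eta\le1$, the term $\frac\eta{1-\eta}$ contributes at most $(1-\delta)(1+\frac4{\ln2}+\frac12)/D\le8(1-\delta)/D$.
\end{proof}

\subsection{Learning without Medians}

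Tests alone suffice for the upper bound of Theorem~\ref{thm:linear}. Cycle through the candidates, running $\Test(x,k)$ with $k=\lceil\log_\rho(2N/\delta)\rceil$, until one is accepted. A new pass starts only if $s^*$ was rejected in the previous one. Hence the expected number of tests of wrong candidates is at most $N/(1-1/\rho)$. By Lemma~\ref{lem:test}, the error is at most $2N\rho^{-k}\le\delta$, and the cost is at most
\[
\frac{N}{\eps(1-1/\rho)}+\frac k\eps=O(N)+\frac{\ln(1/\delta)}{C}.
\]

\section{Lower Bounds}\label{sec:lower}

We group the candidates into $M=\lfloor N/2\rfloor$ pairs, indexed by $[M]$, with one candidate left over if $N$ is odd. The adversary will force the algorithm first to locate the target's pair, and then to distinguish its two members. These two tasks account for the two terms of each theorem.

For a node $s$, let $\A(s)$ be the family of all $A\subseteq[M]$ such that some feedback to $s$ is correct for all members of all pairs in $A$. We fix one such feedback, and refer to giving it as \emph{answering $A$}. For a vector $\nu$, write $\nu(A)=\sum_{j\in A}\nu_j$.

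\begin{definition}[Probes and Rich Nodes]
A node $s$ is a \emph{probe of pair $j$} if $[M]\setminus\{j\}\in\A(s)$. It is \emph{rich} if $\A(s)$ contains all singletons, and every nonzero $\nu\in\mathbb{R}_{\ge0}^M$ satisfies
\begin{equation}\label{eq:rich}
\max_{A\in\A(s)}\nu(A)\;\ge\;\beta\|\nu\|_1-\frac{\|\nu\|_2^2}{(1-\beta)\|\nu\|_1}.
\end{equation}
\end{definition}

If a node is a probe of several pairs, we fix one of them. In our graphs, each paired candidate is a probe of its own pair, and we fix that one.

\subsection{The Hard Graphs}

The algorithm may query any node, so the graph must provide medians without containing any node that is more informative than necessary.

\begin{lemma}\label{lem:graph}
For all $\beta$ and $N$, there is a $\beta$-balanced directed instance $G_\beta$ with the following properties. Each paired candidate is a probe of its own pair. For every node $s$ that is not a probe, there is a vector $w\in[0,\beta]^M$ with $\|w\|_1\le1$ such that $\A(s)$ contains every $A$ with $w(A)\le\beta$.
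\end{lemma}

\begin{proof}
Let $S=\{1,\ldots,N\}$. Call a family \emph{admissible} if it equals $\{X\subseteq S\mid\pi(X)\le\beta\}$ for some distribution $\pi$ on $S$ with $\max_i\pi(i)\le\beta$. There are finitely many such families. The graph has the following nodes and edges, of length $1$ unless stated otherwise.
\begin{itemize}
\item For every $X\subseteq S$, there are nodes $r_{X,1},\ldots,r_{X,N}$ with edges $r_{X,1}\to\cdots\to r_{X,N}\to r_{S,1}$, and an edge $r_{X,i}\to i$ for each $i\in X$.
\item Every candidate has a single outgoing edge, to $r_{S,1}$, of length $3N$.
\item For every admissible $\F$, there is a node $q_\F$ with edges to $r_{X,1}$ for all $X\in\F$.
\end{itemize}
Every non-candidate can reach every candidate within distance $2N+1$. Hence no shortest path to a candidate has another candidate as an interior node. The distance from $r_{X,1}$ to $i$ is $i$ if $i\in X$, and $N+i$ otherwise. An admissible family contains all singletons, so the distance from $q_\F$ to $i$ is $1+i$. It follows that $R(q_\F,r_{X,1})=X$.

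Consider a distribution $\mu$ on $S$. If $\max_i\mu(i)\le\beta$, then $q_\F$ is a $\beta$-median for the family $\F$ defined by $\mu$. Otherwise, the heaviest candidate is a $\beta$-median, because $1-\beta\le\beta$. Thus the instance is $\beta$-balanced.

At candidate $i$, the only outgoing edge is correct for all other candidates. At $r_{X,i}$, the edge along the path is correct for all candidates other than $i$. So these nodes are probes. At $q_\F$, let $w_j$ be the weight of pair $j$ under a distribution defining $\F$. Then $\A(q_\F)$ contains every $A$ with $w(A)\le\beta$. If some $w_j>\beta$, then $w([M]\setminus\{j\})<1-\beta\le\beta$, and $q_\F$ is a probe.
\end{proof}

For $\beta=\frac12$, we also use an undirected graph. Let $\GCL$ be the hypercube with one coordinate for each $X\subseteq S$. Candidate $x$ is the node whose $X$-coordinate indicates whether $x\in X$. This instance is $\frac12$-balanced by Proposition~\ref{prop:median}. At any node, flipping coordinate $X$ is correct either for exactly $X$ or for exactly $S\setminus X$. At candidate $x$, flipping coordinate $\{x\}$ is correct for $S\setminus\{x\}$, so each paired candidate is a probe of its own pair.

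\begin{lemma}\label{lem:rich}
In $G_\beta$, and for $\beta=\frac12$ also in $\GCL$, every node that is not a probe is rich.
\end{lemma}

\begin{proof}
Let $s$ not be a probe. By homogeneity, assume that $\|\nu\|_1=1$. Set $\theta=\|\nu\|_2^2/(1-\beta)$ and $L=\{j\mid\nu_j>\theta\}$. Then $\ell:=\nu(L)\le\|\nu\|_2^2/\theta=1-\beta\le\beta$. We need a set $A\in\A(s)$ with $\nu(A)\ge\beta-\theta$.

In $\GCL$, the family $\A(s)$ contains one of any two complementary subsets of $[M]$. As $s$ is not a probe, it contains all singletons. Starting from $L$, add indices one at a time, and stop just before the $\nu$-weight would exceed $\frac12$. The resulting set and its complement both have weight at least $\frac12-\theta$, and one of them is in $\A(s)$.

In $G_\beta$, take $w$ from Lemma~\ref{lem:graph}. All singletons are in $\A(s)$ because $w_j\le\beta$. Let $u^1\in[0,1]^M$ equal $1$ on $L$ and $\frac{\beta-\ell}{1-\ell}$ elsewhere. Let $u^0\in[0,1]^M$ equal $0$ on $L$ and $\frac\beta{1-\ell}$ elsewhere. Then
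\[
\nu\cdot u^1=\nu\cdot u^0=\beta\qquad\text{and}\qquad\beta u^1+(1-\beta)u^0=(\beta,\ldots,\beta).
\]
Since $\|w\|_1\le1$, one of the two vectors has inner product at most $\beta$ with $w$. Keep its coordinates in $L$ fixed, and minimize $w\cdot u$ over the remaining coordinates, subject to $u\in[0,1]^M$ and $\nu\cdot u=\beta$. An optimal vertex has at most one fractional coordinate, which lies outside $L$. Rounding it down gives a set $A$ with $w(A)\le\beta$ and $\nu(A)\ge\beta-\theta$.
\end{proof}

\subsection{A Two-Stage Adversary}

Fix an algorithm with error $\delta$ and finite cost, and let $T$ be its number of queries. For the analysis, we append one more query, at the node it outputs. The target is a uniformly random member $B\in\{0,1\}$ of a uniformly random pair $J$.

The adversary remains in its first stage until it declares a \emph{hit}. In the first stage, it responds as follows.
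\begin{itemize}
\item To a probe of a pair $j\ne J$, it answers $[M]\setminus\{j\}$.
\item On a probe of $J$, it declares a hit, and responds by the second-stage rule.
\item To other queries, it responds by a rule specified in Section~\ref{sec:above} or~\ref{sec:below}. This rule does not depend on $B$, and is correct for both members of $J$ with probability at least $p$. It may also declare a hit, after which the second stage begins with the next query.
\end{itemize}
For the second stage, fix one correct feedback for each query and each candidate. In each round, the adversary gives the feedback of the target with probability $p$, and that of the other member of $J$ with probability $1-p$.

Let $T_1$ be the number of first-stage rounds, including the round of the hit. Let $\alpha$ be the probability of a hit, and $\eta$ the probability of a wrong output conditioned on a hit.

\begin{lemma}\label{lem:stages}
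We have $\alpha(1-\eta)\ge1-\delta$, hence $\alpha\ge1-\delta$ and $\eta\le\delta$. Moreover,
\[
\E T\ge\E T_1+\alpha\cdot\frac{\ln(1/\eta)-2}{C}-2.
\]
\end{lemma}

\begin{proof}
If the output is right, the appended query is a probe of $J$, so a hit occurs. This proves the first claim. Let $T_2$ be the number of uses of the second-stage rule. Then $T_1+T_2\le T+2$.

Condition on a hit, an event independent of $B$. Let $P_b$ be the joint law, given $B=b$, of $J$, the algorithm's coins, the first stage, and the bits indicating whose feedback was used in each second-stage round. Only these bits depend on $b$, and each equals $b$ independently with probability $p$. By Wald's identity, $\KL{P_b}{P_{1-b}}=C\,\E_b[T_2]$.

The output yields a guess for $B$ with some error probability $\eta'\le\eta$. The data processing inequality and the convexity of divergence give
\[
C\,\E[T_2\mid\text{hit}]\ge\KL{1-\eta'}{\eta'}\ge\ln\frac1{\eta'}-\eta'\ln\frac1{\eta'}-h(\eta')\ge\ln\frac1\eta-2.\qedhere
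\]
\end{proof}

\subsection{Above the Threshold}\label{sec:above}

Assume that $p>\beta$. A rich node may reveal more than $D$ nats about $J$, because a distribution with large atoms cannot always be split in the proportion $\beta$. The next lemma charges this excess to the growth of the squared norm of the posterior, a quantity that never exceeds $1$.

\begin{lemma}\label{lem:information}
Let $s$ be rich, and let $J$ have distribution $\mu$. There is a way to draw $A\in\A(s)$, depending on $J$, such that $\Pr[j\in A\mid J=j]\ge p$ for all $j$ in the support of $\mu$, and
\[
I(J;A)\le D+K\left(\E\|\mu'\|_2^2-\|\mu\|_2^2\right),\qquad K=\frac{32\rho}{(1-\beta)^2D}.
\]
Here, $I$ is mutual information, and $\mu'$ is the posterior of $J$ given $A$.
\end{lemma}

\begin{proof}
Indices $j$ range over the support of $\mu$; vectors are zero elsewhere. Define $g(c)=\KL{p}{c}$ for $c\le p$, and $g(c)=0$ for $c\ge p$. This function is convex and differentiable on $(0,1]$, with $g(\beta)=D$ and $g(0)=\infty$. We have $-g'(c)=\frac{p-c}{c(1-c)}$ for $c<p$.

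For a distribution $Q$ on $\A(s)$, let $c_j=\Pr_{A\sim Q}[j\in A]$. Choose $Q$ to minimize $\sum_j\mu_jg(c_j)$. The minimum is finite because $\A(s)$ contains all singletons, so all $c_j>0$. Set
\[
\lambda_j=-g'(c_j),\qquad\nu_j=\mu_j\lambda_j,\qquad m=\sum_j\nu_jc_j.
\]
Moving $Q$ toward a point mass cannot decrease the objective, so $\nu(A)\le m$ for all $A\in\A(s)$. Since $\E_Q[\nu(A)]=m$, equality holds on the support of $Q$.

Given $J=j$, draw $A$ from
\[
Q_j(A)=Q(A)\bigl(1+\lambda_j(\mathbf 1[j\in A]-c_j)\bigr).
\]
If $c_j\ge p$, then $Q_j=Q$. Otherwise, $Q_j$ reweights the sets containing $j$ by $\frac p{c_j}$, and the others by $\frac{1-p}{1-c_j}$. In both cases, $j\in A$ has probability at least $p$, and $\KL{Q_j}{Q}=g(c_j)$. The marginal law of $A$ is $Q(A)(1+\nu(A)-m)=Q(A)$. Therefore,
\[
I:=I(J;A)=\sum_j\mu_jg(c_j)\qquad\text{and}\qquad\mu'_j=\mu_j+\nu_j(\mathbf 1[j\in A]-c_j).
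\]
With $\sigma_j=\nu_j\sqrt{c_j(1-c_j)}$, it follows that $\E\|\mu'\|_2^2-\|\mu\|_2^2=\|\sigma\|_2^2$.

We may assume that $I>D$. Define
\[
y_j=\frac1\beta\max\bigl\{0,\ \mu_j(g(c_j)-D)+\nu_jc_j\bigr\}.
\]
Summing gives $\beta\|y\|_1\ge I-D+m>0$. By convexity, $g(c_j)-D\le\lambda_j(\beta-c_j)$, so $y_j\le\nu_j$. Hence $y(A)\le m$ for all $A\in\A(s)$, and applying~\eqref{eq:rich} to $y$ yields
\begin{equation}\label{eq:excess}
I-D\le\beta\|y\|_1-m\le\frac{\|y\|_2^2}{(1-\beta)\|y\|_1}.
\end{equation}

We next bound the denominator. Convexity and $g(p)=0$ imply $g(c_j)\le\lambda_j$, so $\|\nu\|_1\ge I>D$. Since singletons are in $\A(s)$, every $\nu_j\le m$, and thus $\|\nu\|_2^2\le m\|\nu\|_1$. Applying~\eqref{eq:rich} to $\nu$ gives $m\ge\beta\|\nu\|_1-m/(1-\beta)$. Consequently,
\[
\|y\|_1\ge\frac m\beta\ge\frac{(1-\beta)\|\nu\|_1}{2}\ge\frac{(1-\beta)D}{2}.
\]

For the numerator, note that $y_j=0$ if $c_j\ge p$. If $c_j<p$, let $\chi_j=(p-c_j)/\sqrt{c_j(1-c_j)}$, so that $\sigma_j=\mu_j\chi_j$. Jensen's inequality gives $g(c_j)\le\ln(1+\chi_j^2)\le\chi_j$. Also, $\nu_jc_j=\sigma_j\sqrt{c_j/(1-c_j)}\le\sqrt\rho\,\sigma_j$. Hence $y_j\le2(1+\sqrt\rho)\sigma_j\le4\sqrt\rho\,\sigma_j$. Substituting both bounds into~\eqref{eq:excess} gives $I-D\le K\|\sigma\|_2^2$.
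\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Corollary~\ref{cor:upper}. For the lower bound, use $G_\beta$, or $\GCL$ if $\beta=\frac12$.

During the first stage, let $\mu$ be the posterior of $J$, given the algorithm's coins, the sets answered, and the outcomes of the probes. The coins affect $\mu$ only through the queries, so the adversary can compute it. To a query that is not a probe, the adversary answers a set drawn as in Lemma~\ref{lem:information}, and declares no hit. This is possible by Lemma~\ref{lem:rich}.

Consider the potential $\Psi=H(\mu)+K\|\mu\|_2^2$, where $H$ is entropy. By Lemma~\ref{lem:information}, a query that is not a probe decreases $\Psi$ by at most $D$ in expectation. A probe of $j$ does not decrease $\|\mu\|_2^2$ in expectation, by convexity. It decreases the expected entropy by
\[
h(\mu_j)\le\mu_j\ln(e/\mu_j)\le D+\mu_j\ln(1/D),
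\]
where we used $\ln(D/\mu_j)\le D/\mu_j-1$. Note that $D<1$. Since $\mu_j$ is the conditional probability of a hit in this round, the expected sum of these values over all probes is $\alpha\le1$.

Initially, $\Psi\ge\ln M$. At the end of the first stage, the entropy is $0$ after a hit and at most $\ln M$ otherwise, so $\E\Psi\le(1-\alpha)\ln M+K$. Optional stopping gives
\[
D\,\E T_1\ge\alpha\ln M-K-\ln(1/D).
\]
Now apply Lemma~\ref{lem:stages}. Using $\alpha\ge(1-\delta)(1+\eta)$, then $D\le C$, and then $z\ge\ln(1+z)$, we obtain
\begin{align*}
\E T+O(1)&\ge\alpha\left(\frac{\ln M}{D}+\frac{\ln(1/\eta)}{C}\right)\\
&\ge(1-\delta)\left(\frac{\ln M}{D}+\frac{\eta\ln M+\ln(1/\eta)}{C}\right)\\
&\ge(1-\delta)\left(\frac{\ln M}{D}+\frac{\ln(1/\eta+\ln M)}{C}\right).
\end{align*}
The theorem follows because $\eta\le\delta$ and $\ln M\ge\ln N-\ln3$.
\end{proof}

\subsection{At and Below the Threshold}\label{sec:below}

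\begin{proof}[Proof of Theorem~\ref{thm:linear}]
It remains to prove the lower bound, for which we use $G_\beta$. Consider a first-stage query that is not a probe, with its vector $w$ from Lemma~\ref{lem:graph}. Place disjoint arcs of lengths $w_1,\ldots,w_M$ on a circle of circumference $1$. Choose a uniformly random arc of length $\beta$, and let $A$ consist of the pairs whose arcs it contains. Then $w(A)\le\beta$, so $A\in\A(s)$, and $\Pr[j\in A]=\beta-w_j$.

If $J\notin A$, then with probability $w_J/(1-\beta+w_J)$, the adversary answers $\{J\}$ and declares a hit. In all other cases, it answers $A$. The answered set contains $J$ with probability $\beta\ge p$, and a hit has probability $w_J$.

Couple this process with a reference run in which the random set $A$ is never replaced and every probe of $j$ is answered by $[M]\setminus\{j\}$. The reference run is independent of $J$, and the two runs agree until the hit. Since $J$ is uniform and $\|w\|_1\le1$, the probability that the hit occurs in any given round is at most $1/M$. Hence $\Pr[T_1>t]\ge\alpha-t/M$ for all integers $t\ge0$, and summing gives $\E T_1\ge\alpha^2M/2$. Lemma~\ref{lem:stages} now yields
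\[
\E T\ge\frac{(1-\delta)^2M}{2}+\frac{(1-\delta)\ln(1/\delta)}{C}-O(1).
\]
The claim follows from $M\ge(N-1)/2$ and $\delta\ln(1/\delta)\le1$.
\end{proof}

\section{Applications}\label{sec:applications}

Algorithm~\ref{alg:main} queries only medians and candidates. It can therefore replace the algorithm of~\cite{EK} in each of their applications.

\subsection{Learning a Ranking or a Clustering}

Sections 3 and 4 of~\cite{EK} give $\frac12$-balanced instances for ranking $n$ items from adjacent transpositions or clicks, and for clustering from merge and split requests. Theorem~\ref{thm:upper} thus gives the following.

\begin{corollary}
For every $\frac12<p<1$, these problems can be solved with error $\delta$ and cost at most
\[
\frac{\ln N+4}{\ln2-h(p)}+\frac{\ln(1/\delta)}{C}.
\]
Here, $N=n!$ for rankings, and $N\le m^k$ for clusterings into $k$ clusters from a class of size $m$.
\end{corollary}

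\subsection{Learning a Classifier}

The same bound holds for any class of $N$ binary classifiers, where the graph is a hypercube. Since $\GCL$ is an instance of this kind, Theorem~\ref{thm:main} also gives the worst-case complexity of learning such a class from noisy counterexamples.

For proper learning of hyperplanes on $n$ points in $\mathbb{R}^d$, every distribution over hyperplanes has a $\frac{d+1}{d+2}$-median that is itself a hyperplane~\cite[Section 5.1]{EK}. The hypothesis of~\eqref{eq:old} then requires $1-p=O(1/(d\log d))$. We obtain a larger range.

\begin{corollary}
Hyperplanes can be learned properly with cost $O_{d,p}(\log(n/\delta))$ whenever $1-p<\frac1{d+2}$. If $1-p\le\frac1{2(d+2)}$, the cost is $O(d^2\log n+\log(1/\delta))$, with an absolute constant.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:upper} with $\ln N=O(d\log n)$. For the second claim, run the algorithm with $1-p=\frac1{2(d+2)}$. Then $C=\Omega(1)$ and $D\ge(1-p)\ln\frac{1-p}{1-\beta}+p-\beta=\frac{1-\ln2}{2(d+2)}$.
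\end{proof}

\subsection{Graphs with Short Cycles}

Proposition~\ref{prop:median} and Theorem~\ref{thm:upper} give logarithmic cost for $p>1-1/c$ in every unweighted graph whose edges lie on cycles of length at most $c$. This threshold cannot be lowered, even when all nodes are candidates.

\begin{proposition}
Let $c\ge3$ be an integer and $p<1-1/c$. Consider the graph on $S=\mathbb{Z}_c^n$ whose edges add $1$ to one coordinate. For fixed $c$, $p$ and $\delta$, every algorithm with error $\delta$ has cost $N^{\Omega(1)}$.
\end{proposition}

\begin{proof}
The edge in coordinate $i$ is correct exactly when the query and the target differ in that coordinate. Call a query \emph{close} if they differ in fewer than $pn$ coordinates. Until a close query is made, the adversary can answer with a uniformly random coordinate, independently of the target. For a uniform target, the Chernoff bound shows that any fixed query is close with probability at most $\gamma=e^{-n\KL{p}{1-1/c}}$. Append the output as a query, so that success requires a close query. The coupling from Section~\ref{sec:below} gives $\Pr[T+1>t]\ge1-\delta-t\gamma$, and hence $\E T\ge(1-\delta)^2/(2\gamma)-1$.
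\end{proof}

\section{Discussion and Conclusions}

We showed that logarithmic query complexity can be guaranteed from $\beta$-medians exactly when $p>\beta$, and determined the worst-case complexity in that range up to an additive constant.

Several questions remain. The graphs in Section~\ref{sec:lower} have many more nodes than candidates. We do not know whether the formula of Theorem~\ref{thm:main} is attained to within a constant when every node is a candidate, for example on a path. The constant in our lower bound grows as $p$ approaches $\beta$, and it would be interesting to describe the transition between Theorems~\ref{thm:main} and~\ref{thm:linear}, as well as the coefficient of $N$ in the latter. Finally, our results concern only the number of queries. Algorithm~\ref{alg:main} stores a weight for every candidate, and we do not address the question, raised in~\cite{EK}, of learning a ranking from noisy feedback in polynomial time with $O(n\log n)$ queries.

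\begin{thebibliography}{99}

\bibitem{AMM} N.~Alon, S.~Moran, and S.~Moran. Sorting from counterexamples. arXiv:2608.21579, 2026.

\bibitem{Angluin} D.~Angluin. Queries and concept learning. \emph{Machine Learning}, 2:319--342, 1988.

\bibitem{BH} M.~Ben-Or and A.~Hassidim. The Bayesian learner is optimal for noisy binary search (and pretty good for quantum as well). In \emph{Proc.\ FOCS}, 2008.

\bibitem{Burnashev} M.~V. Burnashev. Data transmission over a discrete channel with feedback: Random transmission time. \emph{Problems of Information Transmission}, 12(4), 1976.

\bibitem{DMS} A.~Deligkas, G.~B. Mertzios, and P.~G. Spirakis. Binary search in graphs revisited. \emph{Algorithmica}, 81, 2019.

\bibitem{DLU21} D.~Dereniowski, A.~{\L}ukasiewicz, and P.~Uzna\'nski. An efficient noisy binary search in graphs via median approximation. In \emph{Proc.\ IWOCA}, 2021. arXiv:2005.00144.

\bibitem{DLU25} D.~Dereniowski, A.~{\L}ukasiewicz, and P.~Uzna\'nski. Noisy (binary) searching: Simple, fast and correct. In \emph{Proc.\ STACS}, 2025. arXiv:2107.05753.

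\bibitem{DTUW} D.~Dereniowski, S.~Tiegel, P.~Uzna\'nski, and D.~Wolleb-Graf. A framework for searching in graphs in the presence of errors. In \emph{Proc.\ SOSA}, 2019. arXiv:1804.02075.

\bibitem{EK} E.~Emamjomeh-Zadeh and D.~Kempe. A general framework for robust interactive learning. In \emph{Proc.\ NIPS}, 2017. Numbering refers to arXiv:1710.05422.

\bibitem{EKS} E.~Emamjomeh-Zadeh, D.~Kempe, and V.~Singhal. Deterministic and probabilistic binary search in graphs. In \emph{Proc.\ STOC}, 2016.

\bibitem{GX} Y.~Gu and Y.~Xu. Optimal bounds for noisy sorting. In \emph{Proc.\ STOC}, 2023. arXiv:2302.12440.

\bibitem{Kelly} J.~L. Kelly, Jr. A new interpretation of information rate. \emph{Bell System Technical Journal}, 35(4), 1956.

\bibitem{LW} N.~Littlestone and M.~K. Warmuth. The weighted majority algorithm. \emph{Information and Computation}, 108(2), 1994.

\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u. Feedback in the non-asymptotic regime. \emph{IEEE Transactions on Information Theory}, 57(8), 2011.

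\bibitem{Wald} A.~Wald. Sequential tests of statistical hypotheses. \emph{Annals of Mathematical Statistics}, 16(2), 1945.

\bibitem{YI} H.~Yamamoto and K.~Itoh. Asymptotic performance of a modified Schalkwijk--Barron scheme for channels with noiseless feedback. \emph{IEEE Transactions on Information Theory}, 25(6), 1979.

\bibitem{Yavas} R.~C. Yavas. A tight second-order converse bound for variable-length feedback codes. arXiv:2609.11368, 2026.

\bibitem{YT} R.~C. Yavas and V.~Y.~F. Tan. Variable-length feedback codes over known and unknown channels with non-vanishing error probabilities. arXiv:2401.16726, 2024.

\end{thebibliography}

\end{document}
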